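\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{{\mathbb P}}
\renewcommand{\c}{{\mathbb C}}
\newcommand{\g}{{\mathbb G}}
\newcommand{\z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Special birational transformations]{Special birational transformations: small inverse base loci and quadratic maps}
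\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the special birational transformations of $\p^r$ onto a prime Fano manifold whose inverse has base locus of codimension at least $3$. No bound is imposed on $r$, on the degree, or on the dimension of the base loci. We also determine all the prime Fano manifolds that are targets of a special quadratic transformation. This extends results of Alzati and Sierra, Fu and Hwang, and Staglian\`o.
\end{abstract}
\maketitle

\section{Introduction}

A birational map $\Phi:\p^r\da Z$ onto a complex prime Fano manifold is \emph{special} if its base scheme $X$ is smooth and irreducible. It has \emph{type} $(a,b)$ if $\Phi$ and $\Phi^{-1}$ are given by forms of degree $a$ and $b$. Let $Y\subset Z$ be the base locus of $\Phi^{-1}$. Building on the work of Crauder and Katz \cite{c-k} and of Ein and Shepherd-Barron \cite{e-sb} for $Z=\p^r$, Alzati and Sierra \cite{a-s} classified these maps when $\dim X\leq 2$, when $X$ has codimension $2$, and when $\dim Y\leq 2$. One always has $\dim Y\leq r-2$, and our first result settles every value of $\dim Y$ except the largest:

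\begin{theorem}\label{thm:A}
The special birational transformations of $\p^r$ onto a prime Fano manifold with $\dim Y\leq r-3$ form two infinite series and $17$ further types.
\end{theorem}

The list is given in Theorems \ref{thm:a>2} and \ref{thm:a=2}. The classifications obtained after \cite{a-s} either bound a dimension or fix the type. For $\dim X\leq 3$, Staglian\`o treated quadratic maps \cite{st2}, Cremona transformations \cite{st3} and maps onto complete intersections \cite{st4}. Fu and Hwang \cite{f-h} classified the type $(2,1)$. The type $(2,2)$ was studied under additional hypotheses on $Z$ in \cite{st1}, \cite{a-s2} and \cite{li}, and earlier Russo \cite{russo} had dealt with Cremona transformations of types $(2,3)$ and $(2,5)$. For quadratic maps of any type, and with no assumption on $Y$, we prove:

\begin{theorem}\label{thm:B}
The target of a special birational transformation of type $(2,b)$ with $b\geq 2$ is a projective space, a quadric or a Grassmannian of lines. If $b\geq 3$, then $r=2\dim X+2$ and the target is a projective space or a quadric.
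\end{theorem}

Together with \cite{f-h}, this gives all the targets of special quadratic transformations. Theorem \ref{thm:A} also has the following consequence (see Corollary \ref{cor:prime}). For $r=7$, it rules out the Cremona transformation whose existence was left open in \cite{st3}.

\begin{corollary}
Let $r\geq 7$ be a prime number. There are $3$ types of special birational transformations of $\p^r$ if $r=7$, there are $2$ if $r=13$, and otherwise there is only one. None of them is a Cremona transformation.
\end{corollary}

We do not obtain the full classification when $\dim Y=r-2$. Remark \ref{rem:open} says what is missing.

For $a\geq 3$ and $\dim Y\leq r-3$, we evaluate the second Chern character on a contracted plane. By the Barth--Larsen theorem, this leaves only base loci of codimension $2$ and fourfolds in $\p^7$. We exclude the latter following the scheme of \cite{a-s}: fundamental formulae, a maximal list, and a study of each entry (Section \ref{section:a>2}). For $a=2$ we use the dual variety of $Z$. Since the singular locus of a quadric is linear, the ramification divisor of the conormal map of $Z$ is contracted (Lemma \ref{lem:hessian}). This bounds from above the second Chern character of the normal bundle of $Z$ along a linear space $\Lambda\subset Z$. The projection from $\Lambda$ and a formula of Araujo and Castravet bound it from below, and the two bounds force $Z$ to have coindex at most $1$ (Proposition \ref{prop:target}). The lines of $Z$ and the spaces $\Lambda$ used here already appear in \cite{a-s2} and \cite{f-h}. The use of conics on $X$ goes back to \cite{russo}.

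\section{Preliminaries and first results}

We keep the setting of \cite{a-s}. Thus $Z\subset\p^{\alpha}$ is smooth, non-degenerate and linearly normal, $\pic(Z)$ is generated by $\O_Z(1)$, and $a\geq 2$. Let $i$ be the index of $Z$ and let $N:=N_{X/\p^r}$. We put
$$n:=\dim X,\quad d:=\deg X,\quad c:=r-n,\quad k:=r-\dim Y,\quad \gamma:=r+1-i.$$
The graph $W\subset\p^r\times Z$ of $\Phi$ has projections $\sigma:W\to\p^r$ and $\tau:W\to Z$. These are the blow-ups of the schemes $X$ and $Y$, with exceptional divisors $E$ and $E_Z$. The two hyperplane classes, and their pull-backs and restrictions, are denoted by $H$ and $H_Z$. Projective bundles parametrize quotients.

We use the following facts from \cite[Propositions 1 and 2]{a-s} and \cite[Theorem 1.1]{e-sb}. The divisor $E_Z$ is prime, $H_Z=aH-E$, $H=bH_Z-E_Z$, and
$$K_W=-(r+1)H+(c-1)E=-iH_Z+(k-1)E_Z.$$
The image $\sigma(E_Z)$ is a hypersurface of degree $ab-1$, the closure $\Sec_a(X)$ of the union of the $a$-secant lines of $X$. Near a general point of $Y$, the map $\tau$ is a blow-up with smooth centre. The fibre over such a point is a linear $\p^{k-1}\subset\p^r$ meeting $X$ in a hypersurface of degree $a$.

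\begin{proposition}[Numerology]\label{prop:num}
We have $r+1=a(c-1)+k-1$ and $i=c-1+b(k-1)$. Moreover, $H^j(\I_X(l))=0$ for $j>0$ and $l\geq a-k+1$.
\end{proposition}

\begin{proof}
Comparing the two expressions of $K_W$ gives both equalities and $-K_W=(c-1)H_Z+(k-1)H$. Then $lH-E-K_W=cH_Z+(l-a+k-1)H$ is nef and big, so Kawamata--Viehweg vanishing applies (as in \cite{st4}).
\end{proof}

\begin{proposition}[Fundamental formulae]\label{prop:ff}
Let $\iota:E\to W$ be the inclusion.
\begin{enumerate}
\item[(i)] $2\ch_2(T_W)=(r+1)H^2+(c+1)E^2-2\iota_*\sigma^*c_1(N)$.
\item[(ii)] If $k\geq 3$ and $c_1(N)$ is numerically equivalent to $\lambda H$, then $$2a\lambda=a(c-1)+a^2(c+1)-2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the blow-up formula \cite[Example 15.4.3]{ful}. A general fibre $\p^{k-1}$ of $E_Z\to Y$ has normal bundle $\O^{\oplus r-k}\oplus\O(-1)$ in $W$. So $2\ch_2(T_W)$ has degree $k+1$ on a plane in this fibre, and (i) gives $k+1=r+1+a^2(c+1)-2a\lambda$. Now use Proposition \ref{prop:num}.
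\end{proof}

We also need two local results, one on each projection.

\begin{lemma}\label{lem:fibres}
Let $z\in Y$.
\begin{enumerate}
\item[(i)] Every component of $\tau^{-1}(z)$ of dimension at least $k$ lies in $\sing(E_Z)$.
\item[(ii)] If $\dim\tau^{-1}(z)<2(k-1)$, then the scheme $Y$ is smooth at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a component as in (i), $d\tau$ has corank at least $k$. Hence the divisor $(k-1)E_Z$ of its determinant has multiplicity at least $k$ there. This gives (i).

The valuation $v:=\operatorname{ord}_z$ has log discrepancy $r$ over $Z$. Its centre on $W$ lies in $\tau^{-1}(z)$, so its log discrepancy over $W$ is at least $r-\dim\tau^{-1}(z)$. The two differ by $(k-1)v(E_Z)=(k-1)v(\I_Y)$, so in case (ii) we get $v(\I_Y)=1$.

Choose analytic coordinates $x_1,\dots,x_s,y_1,\dots,y_{r-s}$ at $z$ with $\I_Y=(x_1,\dots,x_s)+J$, where $s\geq 1$ and $J\subset\mathfrak m^2$ is an ideal of the local ring $(\c\{y\},\mathfrak m)$. The $x_1$-chart of the blow-up is given by the algebra $\c\{y\}[x_1,x_2/x_1,\dots,x_s/x_1,J/x_1]$. Grading it by the power of $x_1$, we see that it has embedding dimension $r+\dim J/\mathfrak mJ$ at the point where all these generators vanish. Since $W$ is smooth, $J=0$.
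\end{proof}

For $x\in X$ and $w\in\sigma^{-1}(x)$, let $U_w\subset T_x\p^r$ be the image of $d\sigma_w$. It is spanned by $T_xX$ and the normal direction $w$. We identify $T_w\sigma^{-1}(x)$ with $T_x\p^r/U_w$.

\begin{lemma}\label{lem:local}
Let $F\supset X$ be a hypersurface, and let $F':=\sigma^*F-E$. Then $F'$ is singular at $w$ if and only if $F$ is singular at $x$ and $U_w$ is isotropic for the Hessian $q$ of $F$ at $x$. In that case the Hessian $q'$ of $F'$ at $w$ satisfies, up to a non-zero scalar,
$$q'(v,w')=q(d\sigma(v),w')\quad\text{for } v\in T_wW,\ w'\in T_w\sigma^{-1}(x).$$
\end{lemma}

\begin{proof}
Take coordinates $(s,y)$ with $X=\{y=0\}$, and let $g$ be an equation of $F$. In the chart $y=\varepsilon w$, $w_1=1$, the equation of $F'$ is
$$\sum_j w_j\frac{\partial g}{\partial y_j}(s,0)+\frac{\varepsilon}{2}\sum_{j,l}w_jw_l\frac{\partial^2g}{\partial y_j\partial y_l}(s,0)+O(\varepsilon^2).$$
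Its value and its $w$-derivatives vanish if and only if $dg_x=0$, and then $T_xX$ is isotropic. The derivatives in $s$ and $\varepsilon$ are $q(\cdot,w)_{|T_xX}$ and $q(w,w)/2$. Differentiating these in $w$ gives the formula.
\end{proof}

\section{Case $a\geq 3$ and $\dim Y\leq r-3$}\label{section:a>2}

\begin{proposition}[Numerology for $a\geq 3$]\label{prop:num a>2}
If $a\geq 3$ and $k\geq 3$, then one of the following holds:
\begin{enumerate}
\item[(i)] $r=n+2$ and $a\leq r-1$;
\item[(ii)] $r=7$, $n=4$, $a=k=3$, $b\in\{1,2,3\}$ and $i=2b+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $2n-r\geq 2$, then $\pic(X)=\z H$ by the Barth--Larsen theorem \cite[\S3.2]{laz}. In that case Proposition \ref{prop:ff}(ii) shows that $a$ divides $2$, a contradiction. Hence $2n-r=(a-2)(c-1)+k-4\leq 1$. So either $c=2$ or $a=c=k=3$, and we conclude by Proposition \ref{prop:num} and $i\leq r+1$.
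\end{proof}

Until Theorem \ref{thm:a>2} we assume that (ii) holds, and we exclude each value of $b$. Note that $H^1(X,\c)=0$ by Barth's theorem, and that $c_3(N)=dH^3$ by the self-intersection formula.

\begin{lemma}\label{lem:b=3}
The case $b=3$ does not occur.
\end{lemma}

\begin{proof}
Here $Z=\p^7$. By \cite[Theorem 0.6]{st3}, the base locus of a special Cremona transformation of $\p^7$ has degree $12$ and is fibred over $\p^1$ in sextic Del Pezzo threefolds. A general fibre $F$ has $c_1(F)=2H$, $H^3=6$, $c_2(F)H=12$ and $c_3(F)\in\{6,8\}$. Since $c(N_{|F})=(1+H)^8/c(T_F)$, we obtain
$$c_3(N)\cdot F=56\cdot6-28\cdot12+8\cdot12-c_3(F)\in\{88,90\}.$$
But $c_3(N)\cdot F=12H^3\cdot F=72$.
\end{proof}

\begin{lemma}\label{lem:b=2}
The case $b=2$ does not occur.
\end{lemma}

\begin{proof}
Now $Z$ is a Del Pezzo sevenfold, so it is a cubic or a complete intersection of two quadrics \cite{fuj}. With complex coefficients, $H^5(Z)=0$ and $H^7(Z)\neq0$. We show that $\tau_*:H^7(W)\to H^7(Z)$, which is onto, is zero.

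The blow-up formula gives $H^3(W)\cong H^1(X)=0$. Combined with $H^5(X)=H\cdot H^3(X)$, it also gives
$$H^7(W)=H\cdot H^5(W)+E\cdot H^5(W)=H_Z\cdot H^5(W)+E_Z\cdot H^5(W).$$
Let $\theta\in H^5(W)$. Then $\tau_*(H_Z\theta)=H_Z\tau_*\theta=0$. Choose resolutions $\tilde E$ of $E_Z$ and $\tilde Y$ of $Y_{\rm red}$ with morphisms $g:\tilde E\to W$ and $\pi:\tilde E\to\tilde Y$. The class $\tau_*(E_Z\theta)$ is the push-forward of $\eta:=\pi_*g^*\theta\in H^1(\tilde Y)$. For every $\eta'\in H^1(\tilde Y)$ we have $g_*\pi^*\eta'\in H^3(W)=0$, and hence $\int_{\tilde Y}\eta\eta'H_Z^3=0$. This pairing on $H^1(\tilde Y)$ is non-degenerate, because $\sqrt{-1}\int\omega\bar\omega H_Z^3>0$ for every holomorphic $1$-form $\omega\neq0$. So $\eta=0$.
\end{proof}

Assume now $b=1$. Then $Q:=\sigma(E_Z)$ is an irreducible quadric. It is the only quadric containing $X$, because $E_Z=2H-E$ is exceptional. In particular $X$ is non-degenerate. Let $V$ be the vertex of $Q$, and let $\kappa:=c_3(N^*(2))\cdot H$.

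\begin{lemma}\label{lem:Q}
If $b=1$, then $Y$ is smooth and $\pic(Y)=\z H_Z$. Moreover, either $V=\emptyset$ and $\kappa=0$, or $V$ is a line or a plane contained in $X$ and $\kappa=1$.
\end{lemma}

\begin{proof}
The divisor $E_Z$ is the blow-up of $Q$ along $X$, so it is smooth over $Q\setminus V$. Suppose that $Y$ is singular. By Lemma \ref{lem:fibres}, a component of dimension at least $4$ of a fibre of $\tau$ is embedded by $\sigma$ in $V$. Thus $V=\p^4$ and $\Phi$ contracts $V$ to a point. So the scheme $\Sigma:=X\cap V$ is a cubic hypersurface of $V$, and hence a Cartier divisor on $X$. The projection from $V$ therefore extends to a morphism from $X$ onto a conic. The image of $\Sigma$ is finite, since any two surfaces in $V$ meet. A general fibre is then a threefold in some $\p^5\supset V$ which misses the hyperplane $V$. This is absurd.

So $Y$ and $E_Z$ are smooth, and therefore $V\subset X$. Let $x\in V$, and let $q$ be the Hessian of $Q$ at $x$. Its kernel is $T_xV$ and $T_xX$ is isotropic, so $(T_xX)^{\perp}/T_xX$ has dimension $\dim V-1$. By Lemma \ref{lem:local} it contains no non-zero isotropic vector. Hence $\dim V\in\{1,2\}$.

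The equation of $Q$ gives a section of $N^*(2)$ with zero scheme $V$. This computes $\kappa$ if $V$ is empty or a line. If $V$ is a plane, $\kappa$ is the degree of the excess bundle $N^*(2)_{|V}/N_{V/X}$, namely $6-\deg N_{V/\p^7}=1$.

Finally, $Q$ has rank at least $5$, so $H$ generates the class group of $Q\setminus X=E_Z\setminus E$. The divisor $E\cap E_Z$ is prime, because it is a $\p^1$-bundle over $X\setminus V$ and $\dim\sigma^{-1}(V)\leq4$. Thus $H$ and $H_Z$ generate $\pic(E_Z)=\z H\oplus\pic(Y)$.
\end{proof}

Write $E_Z=\p(\mathcal S)$, where $\mathcal S$ is a globally generated bundle of rank $3$ on $Y$ with tautological class $H$. Let $c_1(\mathcal S)=\mu H_Z$. Since $\mathcal S$ is not trivial, $\mu\geq1$. Adjunction gives $K_{E_Z}=-3H-H_Z$, so $Y$ is a prime Fano fourfold of index $\mu+1$. We put
$$e:=\deg Y,\qquad\beta:=h^0(\O_Y(1)),\qquad u:=18-d.$$

\begin{proposition}[Fundamental formulae for $b=1$]\label{prop:ff b=1}
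We have:
\begin{enumerate}
\item[(i)] $u^2\leq e(2-12\mu+3\mu^2u-\mu^4e)$;
\item[(ii)] $(u-5)^2+\kappa=73+(12\mu+4)e-24\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d_j:=H_Z^jH^{7-j}$, $N_1:=c_1(N)H^3$, $N_{11}:=c_1(N)^2H^2$ and $N_2:=c_2(N)H^2$. Expanding $(3H-E)^j$ gives $d_j=3^j$ for $j\leq2$ and
\begin{equation}\label{eq:d}
d_3=27-d,\quad d_4=81-12d+N_1,\quad d_5=243-90d+15N_1-N_{11}+N_2.
\end{equation}
Let $\sum s_j:=c(\mathcal S^*)^{-1}$. As $E_Z=H_Z-H$, we have $s_jH_Z^{4-j}=d_{5-j}-d_{4-j}$. For $j=0,\dots,4$ these numbers are $e,\mu e,u,6,2$. In particular,
\begin{equation}\label{eq:N1}
N_1=11d-54+\mu e,\qquad d_5=27-d+(\mu+1)e.
\end{equation}
The relation $c_4(\mathcal S)=0$ reads $s_2^2=s_4-2s_1s_3+3s_1^2s_2-s_1^4$. Since $b_2(Y)=1$, the Hodge--Riemann relations give $e\,s_2^2\geq u^2$. This proves (i).

For (ii) we compute a Hilbert polynomial, as in \cite[\S2]{st4}. The sequence $0\to\O_W(H)\to\O_W(H_Z)\to\O_{E_Z}(H_Z)\to0$ gives $h^0(\I_X(3))=8+\beta$. By Proposition \ref{prop:num}, $\chi(\O_X(l))$ equals $8$, $35$, $112-\beta$ for $l=1,2,3$. So a general surface section $S$ of $X$ has $\chi(\O_S(3))=50-\beta$. On the other hand, Riemann--Roch gives $12\chi(\O_S(3))=2N_{11}-N_2-36N_1+213d$. Eliminating $N_{11}$ by \eqref{eq:d}, we get
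\begin{equation}\label{eq:N2}
N_2=114-12\beta+6N_1-33d+2d_5.
\end{equation}
Now substitute \eqref{eq:N1} and \eqref{eq:N2} in $\kappa=8d-4N_1+2N_2-d^2$.
\end{proof}

\begin{proposition}[Maximal list for $b=1$]\label{prop:list}
One of the following holds:
\begin{enumerate}
\item[(i)] $\mu=2$, $e=4$, $d=9$ and $\kappa=1$;
\item[(ii)] $\mu=1$, $e=18$, $d=6$ and $\kappa=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:ff b=1}, the condition $\kappa\in\{0,1\}$, and the classification of prime Fano fourfolds of index at least $2$ (\cite{k-o}, \cite{fuj}, \cite{muk}).

If $\mu=4$, then $(e,\beta)=(1,5)$ and $(u-5)^2+\kappa=5$. So $u\in\{3,7\}$, contradicting $u^2\leq48u-302$.

If $\mu=3$, then $(e,\beta)=(2,6)$ and $(u-5)^2+\kappa=9$. So $u\in\{2,8\}$, contradicting $u^2\leq2(27u-196)$.

If $\mu=2$, then $e\in\{3,4,5\}$, $\beta=e+3$ and $(u-5)^2+\kappa=4e+1$. So $e=4$, $\kappa=1$ and $u\in\{1,9\}$. The inequality $u^2\leq4(12u-86)$ leaves (i).

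If $\mu=1$, then $e\in\{4,6,\dots,18\}$, $\beta=e/2+4$ and $(u-5)^2+\kappa=4e-23$. The solutions $(e,u)$ with $u>0$ are
$$(6,4),\ (6,5),\ (6,6),\ (8,2),\ (8,8),\ (10,1),\ (10,9),\ (12,10),\ (18,12).$$
The inequality $u^2\leq e(3u-10-e)$ forces $u>0$ and holds only for the last pair, which is (ii).
\end{proof}

\begin{lemma}\label{lem:b=1}
Neither case of Proposition \ref{prop:list} occurs.
\end{lemma}

\begin{proof}
Let $L:=K_X+3H=c_1(N)-5H$. In case (ii), \eqref{eq:N1} gives $N_1=30$, so $LH^3=0$. Thus $X$ is regular of sectional genus $1$, and hence it is a Del Pezzo fourfold \cite{fuj}. Then $h^0(\O_X(1))=d+3=9$, whereas $X\subset\p^7$ is linearly normal by Proposition \ref{prop:num}.

In case (i), \eqref{eq:d}--\eqref{eq:N2} give $N_1=53$, $N_2=111$ and $N_{11}=309$. So $LH^3=8$ and $L^2H^2=4$. Since $X$ is regular of positive sectional genus, adjunction theory \cite[Chapters 7 and 11]{b-s} shows that $L$ is globally generated. As $L^2H^2>0$, it leaves two possibilities:
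\begin{itemize}
\item $X$ is a $\p^2$-bundle over a surface;
\item $X$ is the blow-up of a manifold $X'$ at finitely many points, with $H=H'-\sum E_j$, and $L$ is the pull-back of the ample divisor $K_{X'}+3H'$.
\end{itemize}

We compute topological Euler characteristics. As $Y$ is a complete intersection of two quadrics, $\chi(E_Z)=3\chi(Y)=36$. The map $E_Z\to Q$ gives $\chi(E_Z)=\chi(Q)+\chi(X)+\chi(V)$. Whether $V$ is a line or a plane, $\chi(Q)+\chi(V)=10$. So $\chi(X)=26$ is not divisible by $3$, which excludes the first possibility.

In the second one, the Khovanskii--Teissier inequalities \cite[\S1.6]{laz} give $L^3H\leq2$ and then $L^4=1$. Hence $X'=\p^4$ and $K_{X'}+3H'=\O(1)$, so $H'=\O(2)$. Since $d=9$, seven points are blown up. The strict transform of a line through two of them has non-positive degree, a contradiction.
\end{proof}

\begin{theorem}\label{thm:a>2}
Let $\Phi:\p^r\da Z$ be a special birational transformation with $a\geq3$ and $\dim Y\leq r-3$. Then it is one of the following:
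\begin{enumerate}
\item[(I)] $r=4$, $(a,b)=(3,2)$, $X$ is an elliptic scroll of degree $5$, and $Z=\p^4$;
\item[(II)] $r\in\{4,5\}$, $(a,b)=(3,1)$, $X$ is linked to a linear $\p^{r-2}$ by a quadric and a cubic, and $Z$ is a complete intersection of two quadrics;
\item[(III)] $r=5$, $(a,b)=(4,1)$, $Z$ is a complete intersection of three quadrics, and $\I_X$ has a resolution $0\to\O(-5)^{\oplus3}\to\O(-3)\oplus\O(-4)^{\oplus3}\to\I_X\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:num a>2} and Lemmas \ref{lem:b=3}, \ref{lem:b=2} and \ref{lem:b=1}, we have $r=n+2$ and $3\leq a\leq r-1$. Among the $18$ types with $r=n+2$ classified in \cite[Corollary 5]{a-s}, exactly these four satisfy this inequality.
\end{proof}

\section{Case $a=2$}\label{section:a=2}

In this section $a=2$ and $k\geq2$ is arbitrary. Proposition \ref{prop:num} gives $r=2n+4-k$ and
$$t:=r+1-2\gamma=(2b-1)(k-1),\qquad f:=c-\gamma=(b-1)(k-1)+1.$$
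Thus $f\geq3$ unless $b=1$ or $b=k=2$.

Fix a general point $x\in X$. The map $\tau$ embeds $\sigma^{-1}(x)$ as a linear space $\Lambda=\p^{c-1}\subset Z$, not contained in $Y$. Let $h$ be its hyperplane class. For a vector bundle $\V$ on $\Lambda$, define $\delta(\V)\in\z$ by $2\ch_2(\V)=\delta(\V)h^2$.

The bundles $\E:=N^*_{\Lambda/Z}(1)$ and $\R:=N_{Z/\p^{\alpha}}(-1)$ are globally generated. The rank of $\R$ is $\nu:=\alpha-r$, and $c_1(\R)=\gamma H_Z$. Write $\R_\Lambda$ for its restriction to $\Lambda$. The sequence of normal bundles
$$0\to\E^*\to\O_\Lambda^{\oplus\alpha-c+1}\to\R_\Lambda\to0$$
shows that $c_1(\E)=\gamma h$ and $\delta(\E)=-\delta(\R_\Lambda)$.

\begin{lemma}\label{lem:nonbig}
Assume $f\geq3$. Let $\V$ be a globally generated bundle on $\Lambda$ with $c_1(\V)=\gamma h$. If the tautological class of $\p(\V)$ is not big, then $\delta(\V)\leq-\gamma$.
\end{lemma}

\begin{proof}
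Let $G$ be a component of a general fibre of the tautological morphism. It is smooth, of positive dimension, and embeds in $\Lambda$. Its normal bundle in $\p(\V)$ is trivial, so the relative Euler sequence gives $c_1(G)=fh$ and $2\ch_2(T_G)=(c+\delta(\V))h^2$. In particular, $G$ is Fano.

Let $M$ be a minimal family of rational curves through a general point of $G$, and let $l$ be their degree. Then $M$ is a projective manifold of dimension $s=fl-2\geq1$. By \cite[Proposition 1.3 and Lemma 2.7]{a-c}, there is an ample divisor $A$ on $M$ such that $c_1(M)=\pi_*\mathrm{ev}^*\ch_2(T_G)+\frac s2A$ and $\pi_*\mathrm{ev}^*h^2=l^2A$ numerically. Here $\pi$ and $\mathrm{ev}$ are the maps of the universal family. Hence
$$-K_M\equiv\tfrac12\big((c+\delta(\V))l^2+s\big)A.$$
If $c+\delta(\V)>f$, this coefficient exceeds $s+1$. That is impossible, since by Mori's theorem a Fano manifold of dimension $s$ contains a curve of anticanonical degree at most $s+1$. So $\delta(\V)\leq f-c=-\gamma$.
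\end{proof}

\begin{proposition}\label{prop:lower}
If $f\geq3$, then $\delta(\R_\Lambda)\geq\gamma$.
\end{proposition}

\begin{proof}
Let $Z'$ be the blow-up of $Z$ along $\Lambda$, with exceptional divisor $E'=\p(\E)$. The projection from $\Lambda$ is the morphism $\varphi$ given by $H_Z-E'$. For general $p\in\p^r$, the image of the line $\langle x,p\rangle$ is a line through $\Phi(p)$ that meets $\Lambda$. So the fibres of $\varphi$ have positive dimension.

A general fibre embeds in $Z$. Since $-K_{Z'}=iH_Z-nE'$, its anticanonical class is $(i-n)H_Z=(f+1)H_Z$, and so its dimension is at least $f$. Therefore $\dim\varphi(Z')\leq r-f<\dim E'$. The tautological class of $\p(\E)$ is the restriction of $H_Z-E'$, so it is not big. Now apply Lemma \ref{lem:nonbig} to $\E$.
\end{proof}

For the upper bound we use the conormal variety $\cP:=\p(\R)$, with tautological class $\xi$. Its points are the pairs $(z,q)$, where $q$ is a hyperplane tangent to $Z$ at $z$. We also regard $q$ as a quadric of $\p^r$ containing $X$. Let $\pi(z,q):=q$, and let $\mathrm{II}_q$ be the Hessian at $z$ of the hyperplane section $Z\cap q$.

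Recall that $\ker d\pi$ projects isomorphically onto $\ker\mathrm{II}_q\subset T_zZ$. The forms $\mathrm{II}_q$ give a section of $S^2\Omega_Z\otimes\O(\xi+H_Z)$ on $\cP$, whose discriminant is a section of $r\xi-(t+1)H_Z$. If $\nu\geq2$, then $\cP$ is a Fano manifold of Picard number $2$, with $-K_{\cP}=\nu\xi+tH_Z$.

\begin{lemma}\label{lem:hessian}
Assume $b\geq2$ and $\nu\geq2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\mathrm{II}_q$ has corank at least $t-1$ at every point of $\cP$;
\item[(ii)] $\mathrm{II}_q$ has corank at least $t$ along a prime divisor $\Delta\in|s\xi-H_Z|$, with $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi$ is not generically finite, its general fibre has anticanonical class $tH_Z$, and hence dimension at least $t-1$. This gives (i).

Otherwise the discriminant defines a non-zero effective divisor $B$, which contains every curve contracted by $\pi$. We claim that $\dim\pi(\Delta)<\dim\Delta$ for each component $\Delta$ of $B$. Let $(z,q)\in\Delta$ be general. It suffices to find a contracted curve through $(z,q)$, or a non-zero vector of $\ker d\pi$ tangent to $\Delta$. Let $D:=\tau(E)$, a prime divisor containing $Y$.

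Suppose $z\notin D$. Then $z=\Phi(p)$ with $\Phi$ an isomorphism near $p$, and $\mathrm{II}_q$ is the Hessian of the quadric $q$ at $p$. As it is degenerate, the quadric is singular along a line through $p$. The hyperplane $q$ is tangent to $Z$ along the image of this line, which gives a contracted curve.

Suppose $z\in D$. Then $\Delta$ is the preimage of $D$, and $z=\tau(w)$ with $w\in E\setminus E_Z$. Let $y:=\sigma(w)$ and $0\neq v\in\ker\mathrm{II}_q\subset T_wW$. If $v$ is tangent to $E$, the corresponding vector of $\ker d\pi$ is tangent to $\Delta$. If not, then $d\sigma(v)\in U_w\setminus T_yX$. By Lemma \ref{lem:local}, the quadric $q$ is singular at $y$ and $d\sigma(v)$ lies in the kernel of its Hessian. So $q$ is singular along the line through $y$ with direction $d\sigma(v)$. The strict transform of this line passes through $w$ and is not contained in $E\cup E_Z$, so we again get a contracted curve. The claim follows.

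The Stein factorization of $\pi$ is thus a divisorial contraction of an extremal ray of length at least $t$. Its exceptional locus is a single prime divisor $\Delta$, so $B=j\Delta$ for some $j$. The non-trivial fibres of such a contraction have dimension at least the length \cite[Theorem 1.1]{wis}. Hence $\mathrm{II}_q$ has corank at least $t$ along $\Delta$, and so $j\geq t$. But $j$ divides $t+1$ and $t\geq3$. Therefore $j=t+1$, which gives (ii).
\end{proof}

\begin{proposition}\label{prop:upper}
If $f\geq3$ and $\nu\geq2$, then $\delta(\R_\Lambda)\leq2-\gamma$.
\end{proposition}

\begin{proof}
Let $\pi_\Lambda$ be the restriction of $\pi$ to $\cP_\Lambda:=\p(\R_\Lambda)$. By Lemma \ref{lem:nonbig}, we may assume that $\pi_\Lambda$ is generically finite.

Let $(z,q)\in\cP_\Lambda$ be a point where $\mathrm{II}_q$ has corank at least $t-1$, that is, rank at most $2\gamma$. The hyperplane $q$ contains $\Lambda$, so $T_z\Lambda$ is isotropic. Hence at this point
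$$\dim\ker d\pi_\Lambda=\dim(T_z\Lambda\cap\ker\mathrm{II}_q)\geq c-1-\gamma=f-1\geq2.$$
It follows that we are in case (ii) of Lemma \ref{lem:hessian}, that $\cP_\Lambda\not\subset\Delta$, and that $\pi_\Lambda$ contracts every component of $\Delta':=\Delta\cap\cP_\Lambda$. As $-K_{\cP_\Lambda}=\nu\xi+fh$ is ample, $\pi_\Lambda$ induces a divisorial extremal contraction with exceptional locus $\Delta'$. So $\Delta'$ is irreducible. It is reduced because its class $s\xi-h$ is primitive, and it dominates $\Lambda$ because $s>0$.

Cut $\cP_\Lambda$ with the pull-backs of $\dim\pi(\Delta')$ general hyperplanes. We get a manifold $\cP_0$ on which $\Delta'$ cuts a reduced divisor, a union of general fibres of $\Delta'\to\pi(\Delta')$. Let $G$ be a connected component of this divisor, lying over $q$. Then $G$ embeds in $\Lambda$ and $N_{G/\cP_0}=\O_G(-1)$.

The irreducible components of $G$ are components of $\pi_\Lambda^{-1}(q)$, and none of them lies in $Y$. By Lemma \ref{lem:local}, outside $Y$ this fibre is the set of $w\in\Lambda$ with $q(T_xX,w)=q(w,w)=0$. This is the zero set of one quadratic form on a linear subspace. Consequently, $G$ is a linear space or a reduced quadric.

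We may thus view $G$ as a hypersurface of degree $\epsilon\in\{1,2\}$ in $\p^{g+1}$, where $g=\dim G$. The virtual tangent bundle of $G$ does not depend on the embedding \cite[B.7.6]{ful}. Up to trivial summands, we therefore have
$$T_\Lambda+\R_\Lambda^*-\O(-1)=T_{\p^{g+1}}-\O(\epsilon)\quad\text{in }K^0(G).$$
Comparing first Chern classes gives $f+1=g+2-\epsilon$, so $g\geq3$. Comparing second Chern characters then gives
$$c+\delta(\R_\Lambda)-1=g+2-\epsilon^2\leq f+1.$$
Since $f=c-\gamma$, this is the assertion.
\end{proof}

\begin{proposition}\label{prop:target}
If $f\geq3$, then $Z$ is $\p^r$ or a quadric.
\end{proposition}

\begin{proof}
If $\nu\geq2$, Propositions \ref{prop:lower} and \ref{prop:upper} give $\gamma\leq1$. Then $\nu\leq1$ by \cite{k-o}, a contradiction.

Let $\nu=1$. Then $Z$ is a smooth hypersurface of degree $\gamma+1\geq2$. Its Gauss map is finite, and its dual $Z^*$ is a hypersurface of degree $(\gamma+1)\gamma^r$. For general $p\in\p^r$, the tangent hyperplane at $\Phi(p)$ is a quadric $q$ singular at $p$. By the finiteness of the Gauss map, the vertex of $q$ is exactly $p$. As $p\notin X$, some quadric $q'\supset X$ misses $p$, and then $q+\varepsilon q'$ is smooth for small $\varepsilon\neq0$. So the discriminant of the system of quadrics is a non-zero form of degree $r+1$ vanishing on $Z^*$. Hence $(\gamma+1)\gamma^r\leq r+1$, and $\gamma=1$.
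\end{proof}

\begin{proposition}\label{prop:k>2}
If $k\geq3$, then $b\leq2$.
\end{proposition}

\begin{proof}
Assume $b\geq2$. Then $X$ is non-degenerate, it is linearly normal by Proposition \ref{prop:num}, and $r\leq2n+1$. Two general points of $X$ lie on a quadric of dimension $k-2\geq1$ contained in $X$, and hence on a conic. A union of two lines through general points is free, and so smoothable. Thus $X$ is conic-connected.

By \cite[Theorem 2.2]{i-r}, either $\pic(X)=\z H$, or $X$ is one of the following: $v_2(\p^n)$; its projection from the span of $v_2(\p^s)$, with $0\leq s\leq n-2$; a Segre product $\p^j\times\p^l$; a hyperplane section of such a product. Among these, the only ones with $r\leq2n+1$ whose secant variety is a hypersurface are $v_2(\p^2)$, $\p^2\times\p^2$ and the hyperplane section of the latter. In every case $c_1(N)$ is numerically a multiple of $H$, and Proposition \ref{prop:ff}(ii) gives $c_1(N)\equiv\frac{3c}2H$.

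By Proposition \ref{prop:target}, $\gamma\in\{0,1\}$ and $2\ch_2(T_Z)=(r+1-3\gamma)H_Z^2$. A general surface section of $Z$ misses $Y$, so on its preimage $H=bH_Z$ and $E=(2b-1)H_Z$. Evaluating Proposition \ref{prop:ff}(i) on it, we get
$$r+1-3\gamma=(r+1)b^2+(c+1)(2b-1)^2-3cb(2b-1).$$
After substituting $r+1=t+2\gamma$ and $c=f+\gamma$, this becomes $(b-2)(2b-1-\gamma)=0$. So $b=2$.
\end{proof}

It remains to treat $f=2$.

\begin{proposition}\label{prop:scroll}
If $b=k=2$, then $X\subset\p^{2n+2}$ is a rational normal scroll.
\end{proposition}

\begin{proof}
For $n\leq2$ this is contained in \cite[Theorems 4 and 6]{a-s}, so let $n\geq3$. As $X$ is non-degenerate, $d\geq n+3$, and it suffices to prove equality.

Identify $\sigma^{-1}(x)$ with $\Lambda=\p^{n+1}$. Then $T:=E_Z\cap\Lambda$ is a quadric containing the projection of $X$ from its tangent space at $x$. This projection is non-degenerate, and has dimension $n$ by Terracini's lemma. So $T$ is integral. The conormal bundle of $\sigma^{-1}(x)$ in $W$ is $\O^{\oplus n}\oplus\O(1)$, and $d\tau$ induces a sequence
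$$0\to N^*_{\Lambda/Z}\to\O_\Lambda^{\oplus n}\oplus\O_\Lambda(1)\to\F\to0$$
in which the determinant of the first map defines $T$. Thus $\F$ is a maximal Cohen--Macaulay sheaf of rank one on $T$. There are two possibilities, with $j\in\z$:
\begin{itemize}
\item $\F=\O_T(jh)$, and $\p(\F)=T$ has tautological class $\zeta=jh$;
\item $T$ has rank $3$ or $4$ and $\F=\O_T(jh+\Pi)$, where $\Pi=\p^{n-1}$ belongs to a ruling. Then $\p(\F)$ is the $\p^{n-1}$-bundle over $\p^1$ given by this ruling, and $\zeta=jh+\Pi$.
\end{itemize}
Indeed, these are all the divisor classes if the rank of $T$ is not $4$. In rank $4$, the other classes are not Cohen--Macaulay along the vertex \cite[\S9]{b-v}.

The points of $\p(\F)$ are the pairs $(w,[v])$ with $v\in\ker d\tau_w$. Sending such a pair to $[d\sigma(v)]$ gives a morphism to the $\p^{2n+1}$ of directions at $x$, and $\zeta$ is the pull-back of the hyperplane class. Secant lines are contracted by $\tau$, so the image contains the projection of $X$ from $x$. This projection has degree $d-1$, as $X$ is cut out by quadrics. Hence $d-1\leq\zeta^n$.

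The directions tangent to $X$ pull back to the zero scheme $S\in|\zeta-h|$ of the section given by $\O(1)\to\F$. In particular $j\geq1$. The scheme $S\subset\p^{n-1}\times\Lambda$ is the projectivized cokernel of $N^*_{\Lambda/Z}\to\O^{\oplus n}$. Since $N^*_{\Lambda/Z}(1)$ is globally generated, $S$ is defined by bilinear equations. So the scheme-theoretic fibres of $S\to\p^{n-1}$ are linear spaces, and $\zeta^{n-1}(\zeta-h)\leq1$. This forces $j=1$, and therefore $d-1\leq\zeta^n\leq n+2$.
\end{proof}

We can now state the main result of this section. We denote by $S_4\subset\p^{15}$ the spinor tenfold.

\begin{theorem}\label{thm:a=2}
Let $\Phi:\p^r\da Z$ be a special birational transformation of type $(2,b)$. If $\dim Y\leq r-3$, then one of the following holds:
\begin{enumerate}
\item[(I)] $b=1$, $r\geq3$, $X\subset\p^{r-1}$ is a quadric, and $Z$ is a quadric;
\item[(II)] $b=1$, $r=2n\geq6$, $X=\p^1\times\p^{n-1}$, and $Z=\g(1,n+1)$;
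\item[(III)] $b=1$, $r=5$, $X\subset\p^4$ is a cubic scroll, and $Z$ is a hyperplane section of $\g(1,4)$;
\item[(IV)] $b=1$, $r\in\{7,8,9,10\}$, and $X$ and $Z$ are linear sections of codimension $10-r$ of $\g(1,4)$ and $S_4$, respectively;
\item[(V)] $b=1$, $r=16$, $X=S_4$, and $Z\subset\p^{26}$ is the $E_6$-variety;
\item[(VI)] $b=2$, $r\in\{5,8,14,26\}$, $X$ is a Severi variety, and $Z=\p^r$;
\item[(VII)] $b=2$, $r\in\{7,13,25\}$, $X$ is a hyperplane section of a Severi variety, and $Z$ is a quadric.
\end{enumerate}
If $\dim Y=r-2$, then $r=2n+2$ and one of the following holds:
\begin{enumerate}
\item[(VIII)] $b=1$, $X$ is a twisted cubic, and $Z$ is a linear section of codimension $2$ of $\g(1,4)$;
\item[(IX)] $b=2$, $X$ is a rational normal scroll, and $Z=\g(1,n+2)$;
\item[(X)] $b=n+2$ and $Z=\p^r$;
\item[(XI)] $b=n+1$, $n\geq3$ is odd, and $Z$ is a quadric.
\end{enumerate}
\end{theorem}

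\begin{proof}
For $b=1$, cases (I)--(V) and (VIII) are the classification of Fu and Hwang \cite[Theorem 1.1 and \S2]{f-h}, sorted by $k=2n+4-r$.

Let $b\geq2$ and $k\geq3$. By Propositions \ref{prop:target} and \ref{prop:k>2}, $b=2$ and $Z$ is $\p^r$ or a smooth quadric. In the first case $X$ is a Severi variety \cite[Theorem 2.6]{e-sb}. In the second it is a hyperplane section of one (\cite{st1}, see also \cite[Theorem 5]{a-s2}). The section of the Veronese surface has $k=2$, so we get (VI) and (VII).

Let $k=2$. If $b=2$, then $X$ is a scroll by Proposition \ref{prop:scroll}, and its quadrics map $\p^r$ onto $\g(1,n+2)$ \cite{semple}. If $b\geq3$, Proposition \ref{prop:target} gives $\gamma=n+2-b\in\{0,1\}$.

It remains to see that $n$ is odd when $\gamma=1$. Let $x,y\in X$ be general. The corresponding $(n+1)$-planes $\Lambda_x$ and $\Lambda_y$ belong to the same ruling of $Z$, and their intersection lies in $Y$. It contains the general point $z\in Y$ to which $\langle x,y\rangle$ is contracted. Near $z$ the non-trivial fibres of $\tau$ are lines, and only one line passes through $x$ and $y$. So the linear space $\Lambda_x\cap\Lambda_y$ is the point $z$. Two maximal linear spaces of one ruling meet in even codimension, so $n+1$ is even.
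\end{proof}

Theorem \ref{thm:B} is part of this statement. As for Theorem \ref{thm:A}, the two series are (I) and (II). Cases (III)--(VII) give $13$ types and Theorem \ref{thm:a>2} gives $4$ more. They all exist by Example \ref{ex:all}.

\begin{corollary}\label{cor:prime}
Let $\Phi:\p^r\da Z$ be a special birational transformation. If $r-n-1$ does not divide $r$, or if $r\geq7$ is prime, then $\Phi$ is one of the cases (I)--(VII) of Theorem \ref{thm:a=2}. In particular, $\p^r$ has no special Cremona transformation for any prime $r\geq7$.
\end{corollary}

\begin{proof}
If $k=2$, Proposition \ref{prop:num} gives $r=a(r-n-1)$. For $r$ prime this forces $a=r=n+2$, and then $r\leq5$ by \cite[Corollary 5]{a-s}. So either hypothesis implies $k\geq3$. The cases of Theorem \ref{thm:a>2} satisfy neither hypothesis.
\end{proof}

\section{Examples}

\begin{example}\label{ex:all}
All the types in Theorem \ref{thm:A} were known to exist. The maps of Theorem \ref{thm:a>2} are constructed in \cite[\S6]{a-s}, the first one being a classical Cremona transformation. For Theorem \ref{thm:a=2}, cases (I)--(V) and (VIII) are described in \cite[\S2]{f-h}, and case (VI) in \cite{e-sb}. Case (VII) is the restriction of (VI) to a general hyperplane, and case (IX) is due to Semple \cite{semple}.
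\end{example}

\begin{example}
Case (X) occurs for $n=1,2,3$ (see \cite{c-k} and \cite[Theorem 0.4]{st3}). Case (XI) occurs for $n=3$ (cf.\ \cite{st2}). Indeed, the quadrics through $S_4$ map $\p^{15}$ onto a smooth quadric of dimension $8$, and the general fibre is a linear $\p^7$ \cite{f-h}. The restriction to a general $\p^8$ is therefore birational, and its base locus is a prime Fano threefold of degree $12$.
\end{example}

\begin{remark}\label{rem:open}
Two problems separate our results from a complete classification, and both have $\dim Y=r-2$. For $a=2$, we determine the target in cases (X) and (XI) but not the base locus, and we do not know whether these cases occur with $n\geq4$. For $a\geq3$ and $r=a(r-n-1)$, the general non-trivial fibre of $\tau$ contains no plane, so the argument of Section \ref{section:a>2} does not apply.
\end{remark}

\end{document}
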